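# The densest Erdős–Rényi graph inside a random intersection graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybarczyk showed that an inhomogeneous random intersection graph can be coupled so that it contains a binomial random graph $G(n,q)$. We increase $q$ and prove matching upper bounds. At and below the connectivity threshold we remove her loss due to odd cliques and find the best value of $nq$ up to an additive $o(1)$. Above the threshold we find it up to a factor $1+o(1)$, under mild conditions. The improvement over the known bound can be an arbitrarily large constant factor.

## 1. Introduction

Let $V=[n]$. Let $V_1,\dots,V_m$ be independent subsets of $V$, where $V_i$ contains each vertex independently with probability $p_i$. The random intersection graph $G=\mathcal G(n,m,\bar p)$ is the union of the cliques on the sets $V_i$. Put $s_i=|V_i|$ and

$$S=\sum_i \mathbb E\, s_i1_{\{s_i\ge2\}}=\sum_i np_i\bigl(1-(1-p_i)^{n-1}\bigr),\qquad d=\frac Sn,$$

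$$T=\sum_i\mathbb E(s_i-1)_+,\qquad S_3=\sum_i\mathbb P(s_i\in\{3,5,7,\dots\}),\qquad \sigma=\sum_ip_i^2 .$$

Then $S/2\le T\le S\le n^2\sigma$ and $\sigma=O(d\max\{1/n,p_{\max}\})$, where $p_{\max}=\max_ip_i$.

Write $A\preceq B$ if the random graphs $A$ and $B$ can be coupled so that $A\subseteq B$ with high probability (whp). Call a sequence $D=D(n)$ **attainable** if $G(n,D/n)\preceq G$. Every increasing property of $G(n,D/n)$ then transfers to $G$.

### Previous results

The main theorem of Rybarczyk [1, Theorem 1], which extends [2], gives the following. If $S\to\infty$, $S=o(n^2)$ and $\omega\to\infty$, then $G(n,\hat p)\preceq G$ for

$$\hat p=\frac{S_2-\omega\sqrt{S_2}-2S_2^2n^{-2}}{n(n-1)},\qquad S_2=S-S_3 .$$

Thus $(1-o(1))(S-S_3)/n$ is attainable. To recover the term $S_3$, she also couples $G$ with the union of a binomial random graph and random triangles. Each property must then be proved afresh for that union.

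To my knowledge this is the best general coupling known. When all $p_i$ are equal and $m$ is at least about $n^3$, cliques of size three or more are rare, and two-sided comparisons with $G(n,q)$ are available [3–6]. Recent work on unions of random cliques, such as [7, 8], treats connectivity directly rather than through such a coupling.

### New results

**Theorem 1.** *There are absolute constants $c,C>0$ such that the following holds. If $d\to\infty$, $S=o(n^2)$ and $1\ll\omega\ll\sqrt S$, then $G(n,q)\preceq G$ for*

$$q=1-\exp\Bigl(-\frac{S-\omega\sqrt S-\theta S_3}{n^2}\Bigr),\qquad \theta=C\bigl(e^{-cd}+n^{-1/3}\bigr).$$

*If also $\sigma\to0$ and $d\le\ln n+O(1)$, then some $D=d-o(1)$ is attainable, and every attainable $D$ satisfies $D\le d+o(1)$.*

So the coefficient of $S_3$ drops from $1$ to $o(1)$, and the auxiliary triangles are no longer needed.

Above the connectivity threshold, more than $d$ is attainable in general. Call a real sequence $k\ge1$ a **degree bound** if the minimum degree satisfies $\delta(G)\ge k$ whp. Let $D_k>k$ be the solution of

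$$D_k-k-k\ln(D_k/k)=\ln n .$$

To first order, $D_k$ is the average degree at which a binomial random graph reaches minimum degree $k$.

**Theorem 2.** *Let $d-\ln n\to\infty$ and $\sigma\to0$, and fix $\varepsilon\in(0,1)$.*

*(a) For every degree bound $k$, the sequence $(1-\varepsilon)\min\{2T/n,D_k\}$ is attainable. If $d\gg\ln n$, then $(1-\varepsilon)2T/n$ is attainable.*

*(b) Suppose $\sigma d^C\to0$ for every constant $C$. Then every attainable $D$ satisfies $D\le(1+o(1))\min\{2T/n,D_k\}$ for some degree bound $k$.*

Thus a clique of size $t$ is worth $t-1$ independent edges, rather than $\lfloor t/2\rfloor$, unless the minimum degree forbids it.

At polynomial degrees a clique is worth still more. For $0<\alpha<1$, call a graph **$\alpha$-sparse** if every subgraph with $v\ge3$ vertices and $e$ edges satisfies $\alpha(e-1)<v-2$. Let $e_\alpha(t)$ be the largest number of edges of an $\alpha$-sparse graph on $t$ vertices. Define

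$$g(r)=\frac{1-r}{\alpha-r},\qquad r_i=\log_n\max\{1,np_i\},\qquad T_\alpha=\sum_i\alpha g(r_i)\,\mathbb E\,e_\alpha(s_i).$$

**Theorem 3.** *Fix $\alpha,\varepsilon\in(0,1)$ and $c>0$. Let $d=n^{1-\alpha+o(1)}$ and $dp_{\max}\le n^{-c}$. Then $(1-\varepsilon)2T_\alpha/n$ is attainable. If $\alpha$ is irrational, or if $\min_i np_i\to\infty$, then every attainable $D$ satisfies $D\le(2+o(1))T_\alpha/n$.*

Say that the **optimal degree is asymptotic to $D^*$** if $(1-\varepsilon)D^*$ is attainable for every fixed $\varepsilon\in(0,1)$ and every attainable $D$ is at most $(1+o(1))D^*$.

**Corollary 4.** *Let all $p_i$ equal $p$.*

*(i) Suppose $np\ge\ln^2n$, $mp\to\infty$ and $mp^2\le n^{-c}$ for a constant $c>0$. The optimal degree is asymptotic to*

$$mp\quad\text{if }mp\le\ln n+O(1),\qquad\qquad 2mp\,\frac{\ln p}{\ln(mp^2)}\quad\text{if }mp-\ln n\to\infty .$$

*(ii) Suppose $np\to\kappa\in(0,\infty)$ and $d/\ln n\to a\in(1,\infty)$. Put*

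$$x^*=\sup_{0<z<1}\frac1{\ln(1/z)}\Bigl(a\,\frac{1-e^{-\kappa(1-z)}}{1-e^{-\kappa}}-1\Bigr).$$

*The optimal degree is asymptotic to $\min\{2T/n,\,D_{x^*\ln n}\}$.*

In (i) the bound of [1] is $(1-o(1))mp$ throughout. The true value doubles as soon as the isolated vertices disappear. For $m=n$ and $p=n^{-\beta}$ with $1/2<\beta<1$, the gain is the factor $2\beta/(2\beta-1)$.

Suppose $d\to\infty$ and $d\max\{1/n,p_{\max}\}\le n^{-c}$. After passing to a subsequence, Theorems 1–3 give matching bounds in every case except rational $\alpha<1$ in the presence of bounded cliques. There we prove only the lower bound. We do not treat bounded $d$.

## 2. Preliminaries

We freely pass to subsequences. We use the Chernoff, Hoeffding and Janson inequalities as in [9, Chapter 2]. The relation $\preceq$ is transitive.

**Sizes.** If $h(0)=h(1)=0$ and $|h(t+1)-h(t)|\le C$ for all $t$, the Efron–Stein inequality gives
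$$\operatorname{Var}h(s_i)\le C^2np_i\bigl(1-(1-p_i)^{n-1}\bigr).$$
Hence, for any such functions $h_i$,

$$\operatorname{Var}\sum_ih_i(s_i)\le C^2S. \tag{1}$$

We discard cliques of size at most $1$. By (1), whp $\sum s_i\sim S$ and $\sum(s_i-1)\sim T$. Also $\mathbb E\sum s_i(s_i-1)\le n^2\sigma$, so $\sigma\to0$ implies $\sum s_i^2=o(n^2)$ whp.

We often condition on sizes with these typical properties. The $V_i$ are then independent uniform sets of the given sizes. An event that holds whp still does so for typical sizes.

Given the sizes, put
$$X_v=\sum_{i:\,v\in V_i}(s_i-1)\ \ge\ \deg v .$$
The indicators $1_{\{v\in V_i\}}$ are negatively associated [10]. So the events $\{X_v<k\}$ are pairwise negatively correlated, and $Z=|\{v:X_v<k\}|$ satisfies

$$\mathbb EZ^2\le(\mathbb EZ)^2+\mathbb EZ. \tag{2}$$

**Slots.** As in [1, 2], we replace cliques by independent samples. Give clique $i$ exactly $s_i$ *slots*, and fill all slots with independent uniform vertices. Extending the set of entries at random to an $s_i$-set produces $V_i$. Distinct entries of one clique are therefore adjacent in $G$.

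To *cut at scale $K$* means to split every group of at least $2K$ slots into parts with sizes in $[K,2K)$, leaving smaller groups intact. For constant $K$ we call the resulting groups *pieces*. Let $N_t$ be the number of pieces of size $t$, and call $t$ *active* if $N_t\ge S/K^3$. Inactive pieces contain at most $2S/K$ slots. Cutting lowers the sum of (size $-\,1$) by at most $(1+o(1))S/K$. Hence

$$\sum_{t\text{ active}}(t-1)N_t\ge(1-6/K-o(1))\,T. \tag{3}$$

**Poisson edges.** Let $\Pi(\lambda)$ consist of $\mathrm{Po}(\lambda)$ independent uniform ordered pairs from $V^2$. The multiplicities $\Pi_{uv}$ are independent $\mathrm{Po}(\rho)$ variables, where $\rho=\lambda/n^2$. The underlying simple graph, which we also denote by $\Pi(\lambda)$, is $G(n,1-e^{-2\rho})$. For distinct ordered pairs $a_1,\dots,a_j$, Poisson size-biasing (the Mecke formula) gives

$$\mathbb E\,h(\Pi+a_1+\dots+a_j)=\rho^{-j}\,\mathbb E\bigl[h(\Pi)\,\Pi_{a_1}\cdots\Pi_{a_j}\bigr]. \tag{4}$$

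Throughout, $f$ is an increasing function from graphs on $V$ to $[0,1]$, and
$$\nabla_{uv}f(H)=f(H+uv)-f(H)\ge0 .$$
In $\mathbb E\nabla f(\Pi)$ we also average over independent uniform $u,v$. For a random graph $Q$, let $Q(\tau)$ be the union of $\mathrm{Po}(\tau)$ independent copies of $Q$, independent of $\Pi$.

**Lemma 5 (exchange).** *Suppose that for every $s\in[0,\tau]$ and every $f$, with $\Pi=\Pi(\lambda+cs)$,*

$$\mathbb E[f(\Pi\cup Q)-f(\Pi)]\ge c\,\mathbb E\nabla f(\Pi)-\zeta(s).$$

*Then there is a coupling in which $\Pi(\lambda+c\tau)\subseteq\Pi(\lambda)\cup Q(\tau)$ with probability at least $1-\int_0^\tau\zeta$.*

*Proof.* Put $H_s=\Pi(\lambda+cs)\cup Q(\tau-s)$. Differentiating the Poisson weights gives

$$\frac{d}{ds}\mathbb Ef(H_s)=c\,\mathbb E\nabla f(H_s)-\mathbb E[f(H_s\cup Q)-f(H_s)].$$

Condition on $Q(\tau-s)$ and apply the hypothesis to $f(\,\cdot\cup Q(\tau-s))$. The derivative is at most $\zeta(s)$. Thus $\mathbb P(H_\tau\in\mathcal A)\le\mathbb P(H_0\in\mathcal A)+\int_0^\tau\zeta$ for every increasing family $\mathcal A$ of labelled graphs. By Strassen's theorem [11], this is equivalent to the existence of the coupling. ∎

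## 3. A triangle is worth three halves of an edge

**Lemma 6.** *Let $Q$ be the clique on three independent uniform vertices. Let $\Pi=\Pi(\lambda)$, with $\mu=\lambda/n$ large. For an absolute constant $c>0$ and every $f$,*

$$\mathbb E[f(\Pi\cup Q)-f(\Pi)]\ge\Bigl(\frac32-O(e^{-c\mu}+n^{-1/3})\Bigr)\mathbb E\nabla f(\Pi)-O\bigl(e^{-2n^{1/3}}\bigr).$$

*Proof.* Let $u,v,w$ be the three vertices. The out-degrees $Y_x=\sum_y\Pi_{xy}$ are independent $\mathrm{Po}(\mu)$ variables. Put $y_x=\min\{Y_x/\mu,2\}$, and call $x$ *low* if $y_x<3/4$. We bound the left side in two ways.

*Keeping two edges.* Add $uw$ and then $uv$. By (4), averaged over $w$, the expected gain is

$$\mathbb E\nabla f(\Pi)+\mathbb E\Bigl[\nabla_{uv}f(\Pi)\frac{Y_u}\mu\Bigr]\ \ge\ \mathbb E\Bigl[\nabla_{uv}f(\Pi)\Bigl(1+\frac{y_u+y_v}2\Bigr)\Bigr]. \tag{5}$$

*Keeping one edge.* Drop one of the three vertices by the following symmetric rule, and keep the edge between the other two.

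- If none or all of them are low, drop a uniformly chosen one.
- If exactly two are low, drop the third.
- If exactly one is low, let the other two have values $y$ and $y'$. Drop the first of these with probability $\frac12+\frac{y-y'}3$, and otherwise drop the second. This is a probability because $|y-y'|\le5/4$.

Let $P(u,v)$ be the probability that the third vertex is dropped, given $\Pi,u,v$. The expected gain is

$$3\,\mathbb E[\nabla_{uv}f(\Pi)\,P(u,v)]. \tag{6}$$

Take $\frac23$ of (5) and $\frac13$ of (6). The left side in the lemma is at least $\mathbb E[\nabla_{uv}f(\Pi)W_{uv}]$, where

$$W_{uv}=\frac23+\frac{y_u+y_v}3+P(u,v).$$

Let $\ell$ be the fraction of low vertices, and let $\bar y$ be the average of the $y_x$. There are three cases.

- If neither $u$ nor $v$ is low, then $P\ge(1-\ell)/3$, so $W_{uv}\ge\frac32-\frac\ell3$.
- If both are low, then $P\ge1-\ell$, so $W_{uv}\ge\frac53-\ell$.
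- If $u$ is low and $v$ is not, then $P\ge\frac12+\frac{\bar y-y_v}3-\frac\ell2$, so $W_{uv}\ge\frac32-\frac{1-\bar y}3-\frac\ell2$.

So in every case $W_{uv}\ge\frac32-\ell-(1-\bar y)_+$. We have $\mathbb E\ell\le e^{-\mu/32}$ and

$$\mathbb E(1-\bar y)=\mathbb E(Y_x/\mu-2)_+\le\mathbb P(Y_x+1>2\mu)=O(e^{-c\mu}).$$

By Hoeffding's inequality, $\ell$ and $\bar y$ are within $2n^{-1/3}$ of their means except with probability $O(e^{-2n^{1/3}})$. Since $0\le\nabla f\le1$ and $W_{uv}\ge0$, the lemma follows. ∎

**Proof of the coupling in Theorem 1.** As in [1], split the slots of each clique into pairs and, if its size is odd, one triple. The numbers $M_2$ of pairs and $M_3$ of triples have means $(S-3S_3)/2$ and $S_3$. Their variances are $O(S)$ by (1).

A clique of size $t\ne3$ gives at least $t/5$ pairs. The binomial formula gives $\mathbb P(s_i=3)^2\le4\,\mathbb P(s_i=2)\,\mathbb P(s_i=4)$, so $\mathbb P(s_i=3)\le\mathbb P(s_i\in\{2,4\})$. Therefore $S\le5\,\mathbb EM_2+3\,\mathbb EM_2$.

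Put $\lambda=\mathbb EM_2-\omega\sqrt S/5$ and $\tau=(S_3-\omega\sqrt S/5)_+$. Then $\lambda\ge S/10$. By Chebyshev's inequality, whp $\mathrm{Po}(\lambda)\le M_2$ and $\mathrm{Po}(\tau)\le M_3$. Hence $\Pi(\lambda)\cup Q(\tau)\preceq G$. Lemmas 5 and 6 now give $\Pi(\lambda+\frac{3-\theta}2\tau)\preceq G$. Finally,

$$2\lambda+(3-\theta)\tau\ge S-\omega\sqrt S-\theta S_3 .$$

If $d=O(\ln n)$ and $\omega$ grows slowly, then $nq=d-o(1)$. ∎

## 4. Lower bounds when $d\gg\ln n$

For $\beta>1$, let $F_{K,\beta}$ be the path $x_1\dots x_K$ with $\lfloor\beta j\rfloor-\lfloor\beta(j-1)\rfloor-1$ pendant vertices attached to $x_j$. We call the pendant vertices *seeds*. Spreading edges evenly in this way is familiar from the construction of balanced graphs [12].

The tree $F_{K,\beta}$ has $\lfloor\beta K\rfloor-1$ edges. An interval of $y$ path vertices, together with its seeds, spans fewer than $\beta y$ edges. Summing over intervals shows that

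$$\text{a subgraph of }F_{K,\beta}\text{ with }y\text{ path vertices has at most }\beta y\text{ edges.} \tag{7}$$

We need some properties of $e_\alpha$. Forests are $\alpha$-sparse, so $t-1\le e_\alpha(t)\le t/\alpha$. Deleting a vertex of minimum degree shows that $0\le e_\alpha(t+1)-e_\alpha(t)\le2/\alpha$. Moreover,

$$e_\alpha(t)/t\to1/\alpha\qquad(t\to\infty). \tag{8}$$

To prove (8), fix $1<\beta<1/\alpha$ and identify each seed of $F_{t,\beta}$ with an independent uniform path vertex. For fixed $h$, the expected number of cycles of length at most $h$, including loops and double edges, is $O(1)$. Indeed, there are $O(t^j)$ possible such cycles with $j$ random edges, and each has probability $O(t^{-j})$.

Delete an edge from each such cycle. A subgraph with $v\le h$ vertices is now a forest. A subgraph with $v>h$ vertices has at most $\beta v$ edges by (7). For large $h$ the graph is therefore $\alpha$-sparse, and so $e_\alpha(t)\ge\beta t-O(1)$. This proves (8).

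**Lemma 7.** *Fix $\xi\in(0,1)$. Let $\lambda=o(n^2)$ and $\tau=O(\lambda)$. In each of the following cases,*
$$\Pi\bigl(\lambda+(1-\xi)e(F)\tau\bigr)\preceq\Pi(\lambda)\cup Q(\tau).$$

*(I) $Q$ is the image of a fixed graph $F$ under a uniformly random map into $V$. Either $F$ is a forest and $\lambda\gg n\ln n$, or $F$ is $\alpha$-sparse and $\lambda=n^{2-\alpha+o(1)}$.*

*(II) $\lambda=n^{2-\alpha+o(1)}$ and $F=F_{K,\beta}$, where $K$, $0<r<\alpha$ and $1<\beta<g(r)$ are fixed. The sets $A_1,\dots,A_M$ are independent binomial subsets of $V$ of density $\pi$, where $M=n^{2-\alpha-r+o(1)}$ and $\pi=n^{r-1+o(1)}$. Given these sets, each copy of $Q$ independently chooses a uniform $i\in[M]$. It maps the path vertices uniformly into $V$ and the seeds uniformly into $A_i$.*

*Proof.* Regard (I) as having $M=\pi=1$ and no seeds. Let $F$ have $v_F$ vertices and $h$ seeds. In (II), whp $|A_i|\sim n\pi$ for all $i$. Orient the edges of $F$ and list them as $e_1,e_2,\dots$. A *placement* is a pair $(i,\psi)$ with $i\in[M]$ and $\psi:V(F)\to V$ injective.

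Fix $j$, and let $\Pi$ have any parameter between $\lambda$ and $\lambda+e(F)\tau$. For $u\ne v$, let $N_{uv}$ count the placements such that $\psi(e_j)=(u,v)$, all seeds are mapped into $A_i$, and $\psi(e_1),\dots,\psi(e_{j-1})$ occur in $\Pi$ as ordered pairs.

Add the edges of $Q$ one at a time. All gains are nonnegative, so we may ignore non-injective maps. By (4), given typical sets $A_i$, the expected gain from the $j$th edge is at least

$$\frac{1-o(1)}{Mn^{v_F}\pi^h\rho^{j-1}}\sum_{u\ne v}\mathbb E_\Pi[\nabla_{uv}f(\Pi)N_{uv}]. \tag{9}$$

Averaging over both $\Pi$ and the $A_i$ gives $\mathbb EN_{uv}\sim Mn^{v_F-2}\pi^h\rho^{j-1}$. We claim that

$$\mathbb P\bigl(N_{uv}<(1-\xi/2)\mathbb EN_{uv}\bigr)=O(n^{-10}). \tag{10}$$

Apply Janson's inequality to the independent events $\{x\in A_i\}$ and $\{\Pi_{xy}\ge1\}$. It bounds this probability by $\exp(-\Omega((\mathbb EN_{uv})^2/\bar\Delta))$. Here $\bar\Delta$ is the sum of the joint probabilities over ordered pairs of placements, possibly equal, that share a required event.

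Classify such a pair by the subgraph $F'\ni e_j$ of $F$ on which the first placement overlaps the second. Let $F'$ have $v'$ vertices, $e'$ edges and $h'$ seeds.

Pairs in case (I), and pairs with different indices $i$ in case (II), have $e'\ge2$. Their contribution to $\bar\Delta/(\mathbb EN_{uv})^2$ is $O(1/\Phi)$, where $\Phi=n^{v'-2}\rho^{e'-1}$. For a forest, $\Phi\ge n\rho\gg\ln n$. For an $\alpha$-sparse graph, $\Phi\ge n^{\Omega(1)}$.

Pairs with the same index in case (II) contribute $O(1/\Phi)$, where $\Phi=Mn^{v'-2}\rho^{e'-1}\pi^{h'}$. Suppose $F'$ has $y\ge1$ path vertices. At most $y-1$ of its edges are path edges, so $h'\ge e'-y+1$. By (7),

$$\log_n\Phi+o(1)=-r+y+rh'-\alpha e'\ \ge\ (1-r)y-(\alpha-r)e'\ \ge\ (\alpha-r)(g(r)-\beta)y>0 .$$

This proves (10).

Now sum (9) over $j$. Given typical sets $A_i$, the hypothesis of Lemma 5 holds with $c=(1-\xi)e(F)$. By (10), the error $\zeta(s)$ has mean $O(n^{-10})$ over the $A_i$, uniformly in $s$. Since $\tau=o(n^2)$, the lemma follows. ∎

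**Proof of Theorem 2(a) when $d\gg\ln n$.** Condition on the sizes and cut at scale $K$. For each active $t$, set aside a fraction $\xi$ of the pieces of size $t$. Taking one pair from each of these gives $\Pi(\lambda)$ with $\lambda=\Theta(S)$.

The remaining pieces of size $t$ whp contain $Q((1-2\xi)N_t)$, where $F$ is a tree on $t$ vertices. Apply Lemma 7 to each active $t$ in turn. By (3),
$$\Pi\bigl((1-3\xi)(1-7/K)T\bigr)\preceq G .$$
Take $\xi$ small and $K$ large. ∎

**Proof of the lower bound in Theorem 3.** Put $w(t)=\alpha g(\log_nt)e_\alpha(t)$. We first show that whp

$$\max_i s_i\le n^{\alpha-\Omega(1)}\qquad\text{and}\qquad\sum_iw(s_i)\sim T_\alpha=\Theta(S). \tag{11}$$

Fix $\xi>0$. At most $S$ indices have $np_i\ge n^\xi$, and whp $s_i\in[np_i/2,2np_i]$ for all of them. For the other indices, with $u=\lceil n^{2\xi}\rceil$,
$$\sum_i\mathbb P(s_i\ge u)\le\sum_i(enp_i/u)^u\le n^2\sigma2^{-u}=o(1).$$
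So whp $\log_ns_i=r_i+o(1)$, uniformly over the cliques of size at least $2$. The $r_i$ are bounded away from $\alpha$, and (11) follows from (1).

Condition on such sizes. Cut the cliques smaller than $n^\xi$ at scale $K$, and let each active piece size form a *class*. For $j\ge1$, the cliques with sizes in $[n^{j\xi},n^{(j+1)\xi})$ form another class. Discard this class if it has fewer than $\xi^2S$ slots. Otherwise split its cliques into blocks of $\lfloor n^r\rfloor$ slots, where $r=(j-\frac12)\xi$. In total, at most $(2/K+\xi+o(1))S$ slots are lost.

Set aside a fraction $\xi$ of the pieces or blocks of every class, and pair up their slots. This gives $\Pi(\lambda)$ with $\lambda=\Theta(S)$. We then treat the classes in turn.

For a class of pieces of size $t$, apply Lemma 7(I) as above, with an $\alpha$-sparse graph $F$ that has $t$ vertices and $e_\alpha(t)$ edges.

Now consider a class with $M$ remaining blocks of size $\lfloor n^r\rfloor$. Reserve $\lfloor n^r/\ln n\rfloor$ slots in each block, and put $\pi=n^{r-1}/(2\ln n)$. A Poisson number of uniform samples, with mean $-n\ln(1-\pi)$, forms a binomial set of density $\pi$. So whp the reserved slots of every block $i$ contain such a set $A_i$. Split the other slots into groups of $K$, to serve as path vertices. With $\tau=(1-\xi)Mn^r/K$, whp no block is chosen in $Q(\tau)$ more often than it has groups. Apply Lemma 7(II) with $\beta$ close to $g(r)$.

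Up to relative errors that vanish as $\xi\to0$, $K\to\infty$ and $\beta\to g(r)$, the contributions to the final Poisson parameter are as follows.

- An uncut clique of size $t$ contributes $e_\alpha(t)$.
- A cut clique of size $t<n^\xi$ contributes $t/\alpha$, by (8).
- A larger clique contributes $g(\log_nt)\,t$.

Each of these is at least $(1-O(\xi))w(t)$. By (11), suitable constants give $\Pi((1-\varepsilon/2)T_\alpha)\preceq G$. ∎

## 5. The lower bound when $d=\Theta(\ln n)$

Degrees are no longer uniformly concentrated. We will isolate a small set of exceptional vertices of $G$ and match them to low-degree vertices of the binomial graph.

Pass to a subsequence and condition on typical sizes. We may assume that $\sum s_i^2=o(n^2)$ and that

$$\frac{\sum s_i}{n\ln n}\to a,\qquad\frac{2\sum(s_i-1)}{n\ln n}\to b_T,\qquad\frac{t\,|\{i:s_i=t\}|}{n\ln n}\to a_t\quad(t\ge2).$$

Define

$$\varphi(z)=a-\sum_ta_tz^{t-1},\qquad J(x)=\sup_{0<z\le1}\bigl(\varphi(z)+x\ln z\bigr).$$

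The function $J$ is convex and nonincreasing, and hence continuous on $(0,\infty)$. For a fixed $b>0$ and $0\le x\le b$, put

$$I(x)=b-x-x\ln(b/x)=\sup_{0<z\le1}\bigl(b(1-z)+x\ln z\bigr).$$

### 5.1 Three lemmas

**Lemma 8.** *Let $k\sim x_0\ln n$ with $x_0>0$.*

1. *If $\delta(G)\ge k$ whp, then $n\mathbb P(X_v<k)\to0$.*
2. *If $n\mathbb P(X_v<k)\to0$, then $J(x_0)\ge1$.*
3. *If $x_0<b<b_T$ and $J(x_0)>I(x_0)$, then $J>I$ on $[x_0,b]$.*

*Proof.* Part 1 follows from (2), which gives $\mathbb P(Z>0)\ge\mathbb EZ/(1+\mathbb EZ)$.

For part 2, suppose that $J(x)<1$ for some $0<x<x_0$. Let $z$ be the largest number in $(0,1]$ with $\sum_t(t-1)a_tz^{t-1}\le x$. Either equality holds or $z=1$.

Consider the event that $v$ lies in exactly $\lfloor a_tz^{t-1}\ln n\rfloor$ cliques of size $t$ for each $t\le K$, and in no larger clique. This event implies $X_v<k$. By Stirling's formula its probability is $n^{-E_K+o(1)}$, where

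$$E_K=a-\sum_{t\le K}a_tz^{t-1}+\sum_{t\le K}(t-1)a_tz^{t-1}\ln z .$$

As $K\to\infty$, we have $E_K\to\varphi(z)+x\ln z\le J(x)<1$. This contradicts the hypothesis. Continuity now gives $J(x_0)\ge1$.

For part 3, note that

$$\frac{\varphi(z)}{1-z}=\frac{\varphi(1)}{1-z}+\sum_ta_t(1+z+\dots+z^{t-2})$$

is nondecreasing. Its limit as $z\uparrow1$ is infinite if $\varphi(1)>0$. Otherwise the limit is $\sum(t-1)a_t\ge\sum2(1-1/t)a_t=b_T$. In both cases it exceeds $b$, so $J(b)>0=I(b)$.

Let $x_0\le x<b$ and $z=x/b$. If $\varphi(z)>b(1-z)$, then $J(x)>I(x)$. Otherwise choose $z_0$ with $\varphi(z_0)+x_0\ln z_0>I(x_0)$. Then $\varphi(z_0)>b(1-z_0)$, so $z_0>z$ by monotonicity. The function $y\mapsto\varphi(z_0)+y\ln z_0-I(y)$ is positive at $x_0$ and has derivative $\ln(z_0b/y)>0$ on $[x_0,x]$. It is therefore positive at $x$. ∎

Put $q=b\ln n/n$ and $\nu_h=n\,\mathbb P(\mathrm{Bin}(n-1,q)=h)$. Uniformly for $0\le h\le b\ln n$,

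$$\nu_h=n^{1-I(h/\ln n)+o(1)}. \tag{12}$$

Fix $\varepsilon,\eta>0$. For $1\le j\le n^{1-2\eta}$, let $k_j$ be the least $h$ with $\nu_h\ge jn^\eta$. By (12), it exists and is at most $b\ln n$.

For $\ell\le n^{1-2\eta}$, define a random graph $H_\ell$ as follows. On a set $U$ of $n-\ell$ vertices, take a binomial random graph of density $(1+\varepsilon)q$. Add $\ell$ further vertices, and join the $j$th of them to $k_j+\lceil\varepsilon\ln n\rceil$ independent uniform elements of $U$.

**Lemma 9.** *There is a coupling in which $G(n,q)$ is whp isomorphic to a subgraph of $H_\ell$, uniformly in $\ell$.*

*Proof.* Let $\Gamma=G(n,q)$. For $h\le b\ln n$, the events that two given vertices have degree $h$ have covariance
$$q(1-q)\bigl(\mathbb P(B=h-1)-\mathbb P(B=h)\bigr)^2,\qquad B\sim\mathrm{Bin}(n-2,q).$$
So the number of vertices of degree $h$ has variance $O(\nu_h+q\nu_h^2)$. There are $O(\ln n)$ distinct values $k_j$. By Chebyshev's inequality, whp there are at least $jn^\eta/2$ vertices of degree $k_j$ for every $j$.

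Select $u_1,\dots,u_\ell$ in turn. Let $C_j$ be the set of vertices of degree $k_j$ that are neither equal nor adjacent to an earlier $u_i$. Put $m_j=jn^\eta/4$. Select each member of $C_j$ with probability $1/\max\{|C_j|,m_j\}$, and abort with the remaining probability. Whp $|C_j|\ge jn^\eta/2-j(1+b\ln n)\ge m_j$ throughout, so whp we do not abort.

Condition on not aborting and on $u_1,\dots,u_\ell$. Let $U$ consist of the other vertices. Describe $\Gamma$ by the following coordinates: the edge indicators inside $U$, and the entries of a randomly ordered list of the $k_j$ neighbours of each $u_j$. The conditional law is that of independent $\mathrm{Bernoulli}(q)$ indicators and independent uniform lists without repetition, reweighted by

$$\prod_j\frac1{\max\{|C_j|,m_j\}}.$$

Changing one coordinate changes each $|C_j|$ by at most $2$. It therefore changes the weight by a factor at most $\exp(\sum_j2/m_j)=1+o(1)$.

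Hence, for some $\vartheta=o(1)$, the following bounds hold given all other coordinates. Each edge has probability at most $(1+\vartheta)q$. Each list entry takes each value with probability at most $(1+\vartheta)/|U|$. By averaging, the same bounds hold given any subset of the other coordinates.

Generate the coordinates one at a time, as in the sequential couplings of [13]. The edges inside $U$ can be generated within a binomial graph of density $(1+\varepsilon)q$. Generate each list entry by rejection sampling from independent uniform proposals in $U$. Each proposal is accepted with probability $1/(1+\vartheta)$. The probability that list $j$ needs more than $k_j+\lceil\varepsilon\ln n\rceil$ proposals is at most $2^{O(\ln n)}\vartheta^{\varepsilon\ln n}=o(1/n)$. ∎

**Lemma 10.** *Fix $0<\xi<1/4$ and integers $R\ge0$, $t\ge2$. Let $C$ be $\mathrm{Po}(\mu)$ conditioned to be at least $(1-\xi)\mu$. For large $\mu$, the variable $(t-1)(C-R)$ stochastically dominates $\mathrm{Po}((t-1)(1-4\xi)\mu)$.*

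*Proof.* Put $\mu'=(1-4\xi)\mu$. For integers $i\ge(1-\xi)\mu-R$,

$$\frac{\mathbb P(\mathrm{Po}(\mu)=i+R)}{\mathbb P(\mathrm{Po}(\mu')=i)}\ge(i+R)^{-R}\exp\Bigl(i(4\xi+8\xi^2)-\frac{4\xi(i+R)}{1-\xi}\Bigr).$$

This tends to infinity uniformly in $i$, since $(1+2\xi)(1-\xi)>1$. So $\mathbb P(C-R\ge i)\ge t\,\mathbb P(\mathrm{Po}(\mu')\ge i)$ for these $i$. For smaller $i$ the left side equals $1$. Thus $C-R$ dominates the maximum of $t-1$ independent $\mathrm{Po}(\mu')$ variables, and hence their average. ∎

### 5.2 The embedding

**Proposition 11.** *Let $0<x_0<b<b_T$ and $I(x_0)<1$. Suppose $n\mathbb P(X_v<k)\to0$ for some $k\sim x_0\ln n$. Then $G(n,b\ln n/n)\preceq G$.*

*Proof.* We construct $H_\ell$ inside $G$, for a random $\ell$.

**Step 1: constants.** By Lemma 8 and continuity, we can fix $0<\varepsilon<x_0/4$ and $\eta_0>0$ such that $(1+3\varepsilon)b<b_T$ and

$$J(x+4\varepsilon)\ge I(x)+3\eta_0\qquad(x_0-3\varepsilon\le x\le b). \tag{13}$$

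Then fix $K$ large and $\xi<1/5$ small so that

$$(1-5\xi)(1-6/K)b_T>(1+2\varepsilon)b,\qquad 2^{b+3\varepsilon}(3\xi)^\varepsilon<e^{-2}. \tag{14}$$

**Step 2: exceptional vertices.** Cut the cliques at scale $\lceil\ln^2n\rceil$ into *blocks*. Cut the blocks at scale $K$ into pieces. The bound (3) still holds. Call the first slot of each piece its *centre*, and the other slots its *leaves*.

For each active $t$, put $\mu_t=(1-\xi)N_t/n$ and take an independent $P_t\sim\mathrm{Po}(n\mu_t)$. Let $c_{v,t}$ count the occurrences of $v$ among the centres of the first $P_t$ pieces of size $t$. Whp $P_t\le N_t$; otherwise we use extra independent samples to define the counts. The $c_{v,t}$ are independent $\mathrm{Po}(\mu_t)$ variables. Define

$$L=\{v:c_{v,t}<(1-\xi)\mu_t\text{ for some active }t\},\qquad U=V\setminus L,\qquad\ell=|L| .$$

Since $\mu_t=\Omega(\ln n)$, there is a constant $\gamma>0$ such that $\ell\le n^{1-\gamma}$ whp. Put $\eta=\min\{\eta_0,\gamma/2\}$ and $R=2\lceil2/\gamma\rceil$.

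**Step 3: vertices of low degree.** For a slot $\mathsf s$, let $B(\mathsf s)$ be the size of its block. Summing over the slots occupied by $v$, put

$$\tilde X_v=\sum_{\mathsf s}(B(\mathsf s)-1),\qquad X'_v=\sum_{\mathsf s}\bigl(\min\{B(\mathsf s),K'\}-1\bigr),$$

where $K'$ is a large constant, chosen last.

For any set $A$ of cliques, the probability that $v$ occupies slots in exactly the cliques of $A$ is at most

$$\prod_{i\in A}\frac{s_i}n\prod_{i\notin A}e^{-s_i/n}\le(1+o(1))\,\mathbb P(\{i:v\in V_i\}=A).$$

Here we used $\sum s_i^2=o(n^2)$. If $\tilde X_v<k$, then no clique in this set was split into several blocks, and so $\sum_{i\in A}(s_i-1)<k$. The hypothesis therefore gives, whp,

$$\tilde X_v\ge k\quad\text{for all }v. \tag{15}$$

For fixed $0<z<1$, independence of the slots gives $\mathbb Ez^{X'_v}\le n^{-\varphi(z)+az^{K'-1}+o(1)}$. So for fixed $y,\zeta>0$ and large enough $K'$,
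$$\mathbb P(X'_v\le y\ln n)\le n^{-J(y)+\zeta}.$$
Apply this and Markov's inequality at $y=x_0$, where $J(x_0)\ge1$, and at the positive multiples of $\varepsilon$ up to $b+4\varepsilon$. Using (13), whp

$$W:=\{v:X'_v\le x_0\ln n\}\quad\text{satisfies}\quad|W|\le n^{\gamma/2}, \tag{16}$$

$$|\{v:X'_v\le(x+3\varepsilon)\ln n\}|\le n^{1-I(x)-2\eta_0}\qquad(x_0-3\varepsilon\le x\le b). \tag{17}$$

**Step 4: exceptional vertices rarely meet.** Call a slot *crowded* if another slot of its block has its entry in $L$. We claim that whp

$$\text{every vertex occupies at most }R\text{ crowded slots, and vertices of }W\text{ occupy none.} \tag{18}$$

Fix a bounded set of slots, and recompute $L$ and $W$ with these slots ignored. Both sets can only grow, each by $O(1)$ elements. The new sets are independent of the ignored entries. Consequently, on the event that $\ell\le n^{1-\gamma}$ and $|W|\le n^{\gamma/2}$, the probability of a pattern on these slots is bounded by a product. It has a factor $2n^{-\gamma}$ for each entry required to be in $L$, a factor $2n^{\gamma/2-1}$ for each entry in $W$, and a factor $1/n$ for each prescribed entry.

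There are $n^{1+o(1)}$ pairs or triples of slots in a common block. So some vertex of $W$ occupies a crowded slot with probability at most $n^{-\gamma/2+o(1)}+o(1)$.

Also, whp no vertex occupies three slots of one block. A vertex with more than $R$ crowded slots then has crowded slots in $R/2$ distinct blocks. The union bound for this event is $n\cdot(n^{-\gamma+o(1)})^{R/2}=o(1)$. This proves (18).

**Step 5: private slots.** If $v\in L$ occupies an uncrowded slot, call the other slots of that block *private to $v$*. Their entries lie in $U$, and no slot is private to two vertices. Let $h_v$ be the number of slots private to $v$.

By (18), $h_v\ge X'_v-RK'$. For $v\in W\cap L$ we have $h_v=\tilde X_v\ge k$, by (15) and (18). Thus $h_v\ge(x_0-o(1))\ln n$ for every $v\in L$.

List $L$ as $v_1,\dots,v_\ell$ in increasing order of $h_v$. We claim that

$$h_{v_j}\ge k_j+2\lceil\varepsilon\ln n\rceil\qquad\text{for all }j. \tag{19}$$

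Put $x=k_j/\ln n$. If $x<x_0-3\varepsilon$, this follows from the bound just proved. Otherwise the minimality of $k_j$ and (12) give
$$j>n^{-\eta}\nu_{k_j-1}>n^{1-I(x)-2\eta_0}.$$
By (17), one of $v_1,\dots,v_j$ has $X'_v>k_j+3\varepsilon\ln n$. This implies (19).

**Step 6: exposure.** First reveal $L$. The counts $c_{w,t}$ for $w\in U$ are then independent and distributed as in Lemma 10. Reveal all the counts. Using them and auxiliary randomness, construct variables $O_w$, $w\in U$, that are independent $\mathrm{Po}(\Lambda)$ given $L$, where

$$\Lambda=(1-4\xi)\sum_{t\text{ active}}(t-1)\mu_t,\qquad O_w\le\sum_{t\text{ active}}(t-1)(c_{w,t}-R).$$

Next reveal the positions and values of all entries in $L$. This determines the private slots and the order $v_1,\dots,v_\ell$. For each active $t$, the remaining entries among the first $P_t$ centres form a uniformly random arrangement of a known multiset. All other remaining entries are independent and uniform in $U$.

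Reveal the private slots one at a time. As long as no vertex has appeared more than $R$ times, the next entry equals any given $w\in U$ with probability at least

$$\min\Bigl\{\frac1{|U|},\ \min_{t\text{ active}}\frac{(1-\xi)\mu_t-R}{N_t}\Bigr\}\ge\frac{1-3\xi}{|U|}.$$

We may therefore generate the entry by tossing an independent coin with success probability $1-3\xi$. On success we use the next term of an independent uniform sequence in $U$, reserved for the index $j$ of the slot's owner. On failure we sample from the residual distribution.

By (14), the probability of more than $\lceil\varepsilon\ln n\rceil$ failures among $k_j+2\lceil\varepsilon\ln n\rceil$ coins is at most $n^{-2}$. By (18) and (19), whp every $v_j$ is thus adjacent to the first $k_j+\lceil\varepsilon\ln n\rceil$ terms of its sequence.

Finally reveal the remaining centres. By (18), each $w\in U$ is the centre of at least $c_{w,t}-R$ pieces of size $t$ in blocks with no entry in $L$. These pieces have at least $O_w$ leaves in total, and the leaves are still independent and uniform in $U$. Join $w$ to $O_w$ of them. This produces a binomial random graph on $U$ of density $1-e^{-2\Lambda/|U|}$. By (3) and (14), this density is at least $(1+\varepsilon)q$.

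If any of the whp events above fails, complete the construction with auxiliary independent samples. Given $L$, the graph on $U$ and the reserved sequences are independent. So we have coupled $H_\ell$ to be whp isomorphic to a subgraph of $G$. By Lemma 9, the same holds for $G(n,q)$.

Apply one independent uniform permutation of $V$ to both $G$ and the embedded copy. Both resulting graphs have the correct labelled laws, so $G(n,q)\preceq G$. ∎

**Completion of Theorem 2(a).** By Section 4 we may assume that $d=O(\ln n)$. We may also assume that $k/\ln n\to x_0\in[0,\infty]$. If $x_0=0$, then $D_k\sim\ln n\le d$, and Theorem 1 applies.

Otherwise fix any positive $b<\lim\min\{2T/n,D_k\}/\ln n$. Then $b<b_T$. If $x_0<b$, the definition of $D_k$ gives $I(x_0)<1$. If $x_0\ge b$, decrease $k$ so that $x_0$ is slightly below $b$; again $I(x_0)<1$. Lemma 8(1) and Proposition 11 show that $b\ln n$ is attainable. ∎

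## 6. Upper bounds

Let $D$ be attainable, and put $q=D/n$ and $\Gamma=G(n,q)$.

**Isolated vertices (Theorem 1).** Let $Z$ count the isolated vertices of $G$. Typical sizes satisfy $\sum s_i=S+o(n)$ and $\sum s_i^2=o(n^2)$. For such sizes,
$$\mathbb EZ=n\prod_i(1-s_i/n)\sim ne^{-d}=\Omega(1),$$
and $\mathbb EZ^2=O((\mathbb EZ)^2)$ by (2). Let $\mathcal E$ be the event that the sizes are typical and $\Gamma\subseteq G$. On $\mathcal E$, every isolated vertex of $G$ is isolated in $\Gamma$. Since $\mathbb P(\mathcal E)\to1$, the Cauchy–Schwarz inequality gives

$$(1-o(1))ne^{-d}\le\mathbb E[Z1_{\mathcal E}]\le n(1-D/n)^{n-1}.$$

Hence $D\le d+o(1)$. ∎

**Minimum degree (Theorem 2(b)).** A vertex of $G$ is isolated with probability at most $e^{-d}=o(1/n)$, so $k=1$ is a degree bound. Put $\varepsilon_n=(\ln n)^{-1/2}$. If $D<(1+2\varepsilon_n)D_1$, take $k=1$.

Otherwise choose $k\ge1$ with $D=(1+2\varepsilon_n)D_k$. The function $x\mapsto x-k-k\ln(x/k)$ is convex, vanishes at $k$ and equals $\ln n$ at $D_k$. It is therefore at least $(1+\varepsilon_n)\ln n$ at $x=(n-1)q$. By Chernoff's bound, $\mathbb P(\delta(\Gamma)\le k)\le n^{-\varepsilon_n}\to0$. So $k$ is a degree bound, and in both cases $D\le(1+o(1))D_k$. ∎

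The remaining bounds count the edges of $\Gamma$ that the cliques can cover. For $\beta\ge1$ and $etq\le1$, a union bound gives

$$\mathbb P(\text{some }t\text{-set spans at least }\beta t\text{ edges of }\Gamma)\le\Bigl(\frac{en}t(etq)^\beta\Bigr)^t. \tag{20}$$

**The bound $2T/n$ (Theorem 2(b)).** Suppose it fails. After passing to a subsequence and decreasing $D$, we have $D=(1+\varepsilon)2T/n$ for a fixed $\varepsilon>0$. Then $D=\Theta(d)$ and whp $e(\Gamma)\sim(1+\varepsilon)T$. Since $\sigma\ge d/n$, the hypothesis gives $d=n^{o(1)}$.

Fix $K$ and put $u=n/d^{3K}$. Then $\mathbb P(\max s_i>u)=O(n^2\sigma/u^2)=o(1)$. For $t\le u$ and $\beta=1+1/K$, the bound (20) is $(O(1/d))^t$. So whp every set of $t\le u$ vertices spans at most $(1+1/K)t$ edges.

Also, whp $\Gamma$ has $o(n)$ cycles of length at most $K$. Delete an edge from each. Every set of $2\le t\le u$ vertices now spans at most $(1+3/K)(t-1)$ edges. If $\Gamma\subseteq G$, it follows that

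$$e(\Gamma)\le(1+3/K)\sum_i(s_i-1)+o(n)=(1+3/K+o(1))T .$$

This is a contradiction for $K>3/\varepsilon$. ∎

**The bound $2T_\alpha/n$ (Theorem 3).** Similarly, suppose that $D=(1+\varepsilon)2T_\alpha/n$. Then $q=n^{-\alpha+o(1)}$. Fix $\xi>0$. For $t=n^r$ with $r$ bounded away from $\alpha$, take $\beta=(1+\xi)g(r)$ in (20). The bound becomes $(n^{-\xi(1-r)+o(1)})^t$, and its sum over $t$ is $o(1)$.

By (8) and (11), for large $K$, whp every clique of size $t>K$ contains at most $(1+2\xi)w(t)$ edges of $\Gamma$. It remains to consider the cliques of size at most $K$.

If $\min np_i\to\infty$, their expected total size is $o(S)$. So whp they contain $o(S)$ edges.

If $\alpha$ is irrational, a graph with $3\le v\le K$ vertices and $e$ edges that violates $\alpha(e-1)<v-2$ must have $\alpha(e-1)>v-2$. Its expected number of copies in $\Gamma$ is $n^{v-\alpha e+o(1)}=o(S)$. So whp, after deleting $o(S)$ edges, every set of $t\le K$ vertices spans at most $e_\alpha(t)\le w(t)$ edges.

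In both cases (11) gives $e(\Gamma)\le(1+2\xi+o(1))T_\alpha$ whp. This is a contradiction for $\xi<\varepsilon/2$. ∎

## 7. Proof of Corollary 4

(i) Here $d\sim mp$, $T/n\sim mp$ and $\sigma\le n^{-c}$. If $mp=O(\ln n)$, then $d=mp-o(1)$. The first case is therefore Theorem 1.

In the second case we may assume that $d=n^{1-\alpha+o(1)}$ with $0<\alpha\le1$. If $\alpha<1$, apply Theorem 3 and (8), noting that $g(r_i)\sim\ln p/\ln(mp^2)$.

If $\alpha=1$, then $\ln p/\ln(mp^2)\to1$ and Theorem 2 applies. This settles the case $d\gg\ln n$. If $d=O(\ln n)$, then whp there are no isolated vertices and every clique has at least $\frac12\ln^2n$ vertices. So $k=\frac13\ln^2n$ is a degree bound, and $D_k>2T/n$.

(ii) In the notation of Section 5, $\varphi(z)=a(1-e^{-\kappa(1-z)})/(1-e^{-\kappa})$. Hence $J(x)>1$ for $0<x<x^*$ and $J(x)<1$ for $x>x^*$.

For $x<x^*$, the estimate $\mathbb Ez^{X_v}\le n^{-\varphi(z)+o(1)}$ gives $n\mathbb P(X_v<x\ln n)\to0$. Proposition 11 then gives the lower bound. By Lemma 8, every degree bound is at most $(x^*+o(1))\ln n$. Theorem 2(b) then gives the upper bound. ∎
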